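\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\rd}{\mathrm{d}}

\title{Hilbert tensors, conformal invariance and Weyl invariance in higher-derivative classical field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a conformally invariant Lagrangian in flat spacetime of dimension $d>2$ has a Weyl invariant covariantization, so that its Hilbert tensor is traceless off shell on every curved background. Fields of any spin, any number of derivatives and any smooth interaction are allowed. We prove that such a covariantization always exists in odd dimensions, and that it exists in even dimensions whenever the field equations have order less than $d$. It is obtained by a universal substitution rule, built from geodesics of the Fefferman--Graham ambient metric, which also covariantizes composite primary fields. For quadratic Lagrangians in even dimensions we give a necessary and sufficient condition. It rests on a proof that no ``long'' conformal operator other than $\Box^{d/2}$ has a curved analogue, as Gover and Hirachi suspected. In particular there is a counterexample of order $d+1$ in every even dimension.
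\end{abstract}

\section{Introduction}

A field theory in flat spacetime has many Hilbert tensors, because it has many covariantizations. For bosonic Lagrangians with first derivatives, Pons \cite{Pons} showed that scale invariance singles out one of them, up to improvements. The theory is conformal if and only if the virial of Callan, Coleman and Jackiw \cite{CCJ}, which appears in the trace of this tensor, is a divergence. The tensor can then be improved \cite{Pol} so as to be traceless in flat spacetime. It is natural to drop the restrictions on spin and derivatives, and to ask for tracelessness on all backgrounds. This amounts to asking for a Weyl invariant covariantization, which we call a \emph{Weyl coupling}.

For first order Lagrangians the problem was solved by Iorio, O'Raifeartaigh, Sachs and Wiesendanger \cite{IOSW}. With higher derivatives a Weyl coupling may fail to exist \cite{KM}, and the best understood case is that of linear field equations. The operator $\Box^j$ has a Weyl covariant extension, or \emph{curved analogue}, unless $d$ is even and $j>d/2$ \cite{GJMS}. In the remaining cases it has none \cite{Gr,GH}. The corresponding energy-momentum tensors are studied in \cite{SVZ,FT}. Eastwood and Slov\'ak \cite{ES}, extending \cite{ER}, proved that every conformally covariant linear operator between irreducible fields has a curved analogue, with the possible exception of the so-called long operators in even dimensions. Gover and Hirachi \cite{GH} settled the scalar long operators and suspected that none of the others has a curved analogue. For nonlinear operators there are constructions for scalar densities with restrictions on the weights \cite{BEG,Al}, for classes of bilinear pairings \cite{Kr}, and for particular families \cite{CLY}. We know of no general result for interacting classical theories. For unitary quantum theories, Farnsworth, Luty and Prilepina \cite{FLP} have argued that conformal invariance implies Weyl invariance when $d\le10$.

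We will prove that in odd dimensions every smooth conformal Lagrangian has a Weyl coupling, and every composite primary field has a curved analogue. There are no exceptional spins or scaling dimensions. The same holds in even dimensions up to differential order $d-1$, which covers all Lagrangians whose fields have positive dimension. We will also prove the statement suspected by Gover and Hirachi, and so complete the classification for quadratic Lagrangians. All our results are classical.

The existence proof uses the ambient metric of Fefferman and Graham \cite{FG}. Ambient geodesics between points of the light cone were used by Parisini, Skenderis and Withers \cite{PSW} to build Weyl covariant functions of two points; see also \cite{DKU}. Here they serve to define coordinates around each point which are canonical up to a \emph{flat} conformal transformation.

Section 2 collects what is needed from flat spacetime. Section 3 constructs the substitution rule, and section 4 applies it to Lagrangians. The obstruction in even dimensions is derived in section 5. An estimate used in section 3 is proved in the appendix.

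As for notation, $a,b,\dots$ are Lorentz indices, $e^a$ is an orthonormal coframe with determinant $|e|$ and dual frame $e_a$, and $P_{ab}$ is the Schouten tensor. The Euler--Lagrange derivatives of $\cL$ are written $[\cL]_A$. Everything is local, and the signature plays no role.

\section{Conformal invariance in flat spacetime}

\subsection{Primary fields and the virial}

Let $\phi=(\phi^A)$ be a finite collection of irreducible tensor or spinor fields, each with a real dimension $\Delta$. For any vector field $\xi$ define
\begin{equation}\label{delta}
\delta_\xi\phi=\xi^a\partial_a\phi+\frac{\Delta}{d}(\partial\cdot\xi)\,\phi+\frac12\,\partial_a\xi_b\,S^{ab}\phi,
\qquad
(K\xi)_{ab}=\partial_{(a}\xi_{b)}-\frac1d\,\eta_{ab}\,\partial\cdot\xi .
\end{equation}
The Lorentz generators are normalized by $(S^{ab}A)_c=\delta^a_cA^b-\delta^b_cA^a$. The solutions of $K\epsilon=0$ form the conformal algebra $\fg$. A field which transforms by $\delta_\epsilon$ for all $\epsilon\in\fg$ is \emph{primary}. The same word applies to a composite field $\mathcal O(\phi,\partial\phi,\dots)$, whose \emph{order} is that of the highest derivative it contains. Vector fields are themselves primaries of dimension $-1$, with $\delta_\epsilon\xi=[\epsilon,\xi]$, and $K\xi$ is a primary of dimension $0$.

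Our Lagrangians depend on finitely many derivatives and not explicitly on $x$. They are smooth for all values of their arguments, and polynomial in any anticommuting fields. We take them to be Lorentz scalars of dimension $d$, so that Poincar\'e and scale invariance hold.

Around any point, $\epsilon\in\fg$ is the sum of a translation, a Lorentz transformation, a dilatation and a special conformal transformation. Therefore
\begin{equation}\label{virial}
\delta_\epsilon\cL=\partial_a(\epsilon^a\cL)+\frac1d\,\partial_b(\partial\cdot\epsilon)\,V^b .
\end{equation}
The \emph{virial} $V^b$ is the function of the fields and their derivatives obtained by evaluating $\delta_\epsilon\cL$ at $x=0$ for $\epsilon^a=x^bx^a-\frac12x^2\eta^{ab}$. Since $\partial_b(\partial\cdot\epsilon)$ is constant, $\cL$ is conformally invariant if and only if $V^b$ is a divergence. For a first order Lagrangian,
\[
V^b=\frac{\partial\cL}{\partial\phi_{,a}}\,(\Delta\,\delta^b_a+S^b{}_a)\,\phi ,
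\]
which is the expression in \cite{CCJ,Pons} up to sign conventions.

\subsection{A strictly invariant Lagrangian}

Suppose that $\cL$ is conformally invariant. Varying the statement that $\delta_\epsilon\cL$ is a divergence shows that $\int[\cL]_A\chi^A$ is invariant when $\phi$ and the compactly supported field $\chi$ both transform by $\delta_\epsilon$. Hence $[\cL]_A$ is a primary of dimension $d-\Delta$, in the Lorentz representation dual to that of $\phi^A$. Consider the standard homotopy formula \cite{Ol},
\begin{equation}\label{nat}
\cL^\natural=\int_0^1 ds\;\phi^A\,[\cL]_A(s\phi).
\end{equation}
Integrating $\frac{d}{ds}\cL(s\phi)$ shows that $\cL^\natural$ differs from $\cL$ by a divergence. Because $\delta_\epsilon$ is linear, the integrand is a scalar primary of dimension $d$ for each $s$. Thus $\cL^\natural$ is itself a primary, and its order does not exceed that of the field equations.

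\subsection{Weyl couplings and their Hilbert tensor}

In curved spacetime we refer all fields to the frame. A Weyl coupling of $\cL$ is a local action $I[e,\phi]$ which gives the field equations of $\cL$ when $e^a=dx^a$, and which is invariant under diffeomorphisms, local Lorentz transformations and
\begin{equation}\label{weyl}
e'^a=e^{\sigma}e^a,\qquad \phi'=e^{-\Delta\sigma}\phi .
\end{equation}
Its Hilbert tensor is defined by $\delta I=-\int|e|\,T^{ab}u_{ab}$ for $\delta e^a=u^a{}_be^b$, with $u_{ab}$ symmetric and $|e|^{\Delta/d}\phi$ held fixed. These are the density weights selected in \cite{Pons}. The variation $u_{ab}=\sigma\eta_{ab}$ is then a Weyl transformation, so $T^a{}_a=0$ identically. Moreover $T^{ab}$ is Weyl covariant of dimension $d$, because $I$ and $u_{ab}$ are invariant.

Now start from $e^a=dx^a$. Combine the diffeomorphism generated by $\xi$ with the Lorentz and Weyl transformations that remove the curl and the divergence of $\xi$ from $\delta e^a$. The result is $u=K\xi$ and $\delta\phi=\delta_\xi\phi$. It follows that in flat spacetime $T^{ab}$ is a primary, and that for compactly supported $\xi$
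\begin{equation}\label{ward}
\boxed{\ \int T^{ab}\,(K\xi)_{ab}=\int[\cL]_A\,\delta_\xi\phi^A\ }
\end{equation}
holds off shell. The two integrands thus differ by a divergence for any $\xi$. Taking $K\xi=0$ recovers the familiar fact that a Lagrangian with a Weyl coupling is conformally invariant.

\section{Conformal derivatives in curved spacetime}

\subsection{The ambient metric}

Fix an integer $m\ge2$, arbitrary if $d$ is odd and equal to $d/2$ if $d$ is even. We use the following consequence of Theorem 2.3 and Chapter 3 of \cite{FG}, obtained by truncating the expansion given there. To each metric $g$ on a manifold $M$ there corresponds a metric
\begin{equation}\label{amb}
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad
g_\rho=g+2\rho P+\dots+\rho^{m-1}g^{(m-1)},
\end{equation}
defined near $\rho=0$ in $\mathbb R_+\times M\times\mathbb R$, with two properties.
\begin{itemize}
\item[(A1)] The coefficients of $g_\rho$ are universal polynomials in $g$, its inverse, the curvature and its covariant derivatives. For flat $g$ one has $g_\rho=g$.
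\item[(A2)] If $g'=e^{2\sigma}g$, there is a diffeomorphism $\Psi$ between neighbourhoods of $\rho=0$ which commutes with the dilations $\mu_\lambda:t\mapsto\lambda t$ and satisfies
\[
\Psi(t,x,0)=(e^{\sigma(x)}t,x,0),\qquad \Psi^*\tilde g-\tilde g'=O(\rho^m).
\]
\end{itemize}
The vector $Z=t\partial_t$ generates the homotheties $\mu_\lambda$, and its dual one-form $\rd(\rho t^2)$ is closed. Hence
\begin{equation}\label{euler}
\tilde\nabla Z=\mathrm{id},\qquad \tilde g(Z,Z)=2\rho t^2 .
\end{equation}
In particular the ambient curvature vanishes when $Z$ is inserted in any of its slots.

\subsection{Ambient geodesics and the light cone}

For a point $z$ with $\rho=0$, and tangent vectors $v$ close to $Z_z$, put
\[
F_z(v)=\exp_z(v-Z_z).
\]
Let $u=v-Z_z$ and $\gamma(s)=\exp_z(su)$. By \eqref{euler}, the vector $Y=Z-s\dot\gamma$ is parallel along $\gamma$. So $Z_{\gamma(s)}$ is the parallel transport of $Z_z+su$, and
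\begin{equation}\label{norm}
2\rho t^2\big|_{\gamma(s)}=\tilde g_z(Z+su,Z+su).
\end{equation}
Also $\tilde R(Y,\dot\gamma)\dot\gamma=0$, so $J=s(Y+\dot\gamma)$ is a Jacobi field. It has $J(0)=0$, $\dot J(0)=v$ and $J(1)=Z$. This says that the differential of $F_z$ at $v$ sends $v$ to $Z$. Integrating along the ray through $v$, and using \eqref{norm} at $s=1$, we obtain for $\lambda$ near $1$
\begin{equation}\label{cone}
\boxed{\ F_z(\lambda v)=\mu_\lambda F_z(v),\qquad 2\rho t^2\big|_{F_z(v)}=\tilde g_z(v,v).\ }
\end{equation}
Thus $F_z$ maps the flat light cone of the tangent space to the curved cone $\rho=0$, and it maps rays to rays.

\subsection{Definition of the derivatives}

Given $x\in M$, take $z=(1,x,0)$. The null vectors close to $Z_z$ are uniquely of the form $\lambda v(y)$, where
\begin{equation}\label{v}
v(y)=\partial_t+y^ae_a-\tfrac12y^2\partial_\rho,\qquad \tilde g_z(\rd v,\rd v)=\eta_{ab}\,dy^ady^b .
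\end{equation}
By \eqref{cone} we may write
\[
F_z(v(y))=(\tau(y),X(y),0).
\]
This defines a chart $X$ around $x$ and a scale factor $\tau$, with $X(0)=x$, $\partial_aX(0)=e_a$ and $\tau(0)=1$.

In this chart and scale the coframe is $\tau X^*e^a=\theta^a{}_b(y)\,dy^b$, with $\theta(0)=1$. Near the identity there is a unique decomposition $\theta=\Lambda U$ in which $\Lambda$ is a Lorentz matrix and $U_{ab}$ is symmetric, namely $U=(\eta^{-1}\theta^T\eta\,\theta)^{1/2}$. This is the usual symmetric gauge for the frame \cite{BG}. Being close to the identity, $\Lambda$ acts unambiguously on spinors. We transform the fields to this chart, scale and gauge, and take ordinary derivatives:
\begin{equation}\label{D}
\boxed{\ \hat\phi(y)=\tau(y)^{-\Delta}\Lambda(y)^{-1}\phi(X(y)),\qquad
D_{a_1\dots a_k}\phi(x)=\partial_{a_1}\!\cdots\partial_{a_k}\hat\phi(0).\ }
\end{equation}

No choice of coordinates on $M$ is involved. Under a local Lorentz transformation $\Lambda_0$, the field $\hat\phi(y)$ becomes $\Lambda_0(x)\hat\phi(\Lambda_0(x)^{-1}y)$. So the $D_{a_1\dots a_k}\phi$ are covariant, and they are symmetric in their new indices.

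They are also local. In Riemann normal coordinates, with a radially parallel frame, the Taylor coefficients of $e^a$ and $g_\rho$ are polynomials in the curvature and its covariant derivatives at $x$. The geodesic equation and the series for $U$ then give Taylor coefficients of the same kind for $\tau$, $X$ and $\Lambda$. Hence $D_{a_1\dots a_k}$ is a universal linear differential operator with polynomial curvature coefficients.

For $e^a=dx^a$ the metric \eqref{amb} is flat, with linear coordinates $t$, $tx^a$ and $t(\rho-\frac12x^2)$. In that case $\tau=1$, $X=x+y$, and $D_{a_1\dots a_k}=\partial_{a_1}\cdots\partial_{a_k}$.

\subsection{Behaviour under Weyl transformations}

Let primes denote the same construction, at the same point $x$, after the transformation \eqref{weyl}. The appendix shows that replacing $\tilde g'$ by $\Psi^*\tilde g$ changes $\hat\phi'$ only by $O(|y|^{2m})$. We make this replacement, so that $\Psi$ is an isometry.

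Let $\lambda_0=e^{\sigma(x)}$. The map $\mu_{\lambda_0}^{-1}\Psi$ sends $z'$ to $z$, preserves $Z$ and preserves geodesics. If $G$ is its differential at $z'$, then
\begin{equation}\label{G}
\Psi F'_{z'}(v)=\mu_{\lambda_0}F_z(Gv),\qquad \tilde g_z(Gv,Gv)=\lambda_0^{-2}\,\tilde g'_{z'}(v,v).
\end{equation}
So $G$ preserves null vectors, and we can write $Gv'(y)=\lambda(y)\,v(f(y))$ with $\lambda(0)=1$ and $f(0)=0$. Comparing induced metrics by means of \eqref{v} gives $f^*\eta=\Omega^2\eta$, where $\Omega=(\lambda_0\lambda)^{-1}$. Thus $f$ is a conformal transformation of flat spacetime. Write its Jacobian matrix as $\Omega\,O$, with $O(y)$ a Lorentz matrix.

Now evaluate the first equation of \eqref{G} on $v'(y)$. By (A2) and the homogeneity in \eqref{cone},
\[
X'=X\circ f,\qquad e^{\sigma\circ X'}\,\tau'=\Omega^{-1}\,\tau\circ f .
\]
These relations give $\theta'=(\theta\circ f)\,O$, and in particular $O(0)=1$. Since $O^{-1}(U\circ f)\,O$ is symmetric, the uniqueness of the decomposition gives $\Lambda'=(\Lambda\circ f)\,O$. Substituting in \eqref{D}, and restoring the error term, we find
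\begin{equation}\label{law}
\boxed{\ \hat\phi'(y)=\Omega(y)^{\Delta}\,O(y)^{-1}\,\hat\phi(f(y))+O(|y|^{2m}).\ }
\end{equation}

The first term on the right is the finite form of the flat transformation \eqref{delta}. The map $f$ is the same for all the fields. It fixes the origin, where its Jacobian is $e^{-\sigma(x)}$ times the identity. It is therefore a dilatation composed with a special conformal transformation. Under such a map the value at the origin of a primary of dimension $\Delta_{\mathcal O}$ is multiplied by $\Omega(0)^{\Delta_{\mathcal O}}=e^{-\Delta_{\mathcal O}\sigma(x)}$. The error term does not contribute if the order of the primary is less than $2m$. We have proved

\medskip\noindent\underline{\bf Proposition 1}.\quad{\it Let $\mathcal O(\phi,\partial_a\phi,\partial_{ab}\phi,\dots)$ be a composite primary of any spin and of order $r$, where $r$ is arbitrary for odd $d$ and $r\le d-1$ for even $d$. Take $2m>r$. Then $\mathcal O(\phi,D_a\phi,D_{ab}\phi,\dots)$ is a local covariant expression which reduces to $\mathcal O$ in flat spacetime. On every background it is multiplied by $e^{-\Delta_{\mathcal O}\sigma}$ under \eqref{weyl}.}

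\medskip
For linear $\mathcal O$ and odd $d$ this recovers the theorem of \cite{ES}. The argument uses no classification of primaries, which is why it applies equally to nonlinear ones and to all values of the dimensions.

\section{From conformal invariance to Weyl invariance}

\subsection{Selecting the covariantization}

If $\cL$ is conformally invariant, we can apply Proposition 1 to the primary \eqref{nat}. Its dimension $d$ is compensated by that of $|e|$, so
\begin{equation}\label{action}
\boxed{\ I[e,\phi]=\int|e|\;\cL^\natural(\phi,D_a\phi,D_{ab}\phi,\dots)\ }
\end{equation}
is a Weyl coupling. Together with section 2, this establishes

\medskip\noindent\underline{\bf Proposition 2}.\quad{\it Let $\cL$ be a smooth Poincar\'e and scale invariant Lagrangian, as in section 2.1, in dimension $d>2$. If $d$ is even, assume that its field equations have order at most $d-1$. The following are equivalent:
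\begin{itemize}
\item[(a)] the virial $V^b$ is a divergence;
\item[(b)] $\cL$ is conformally invariant;
\item[(c)] there is a local, symmetric, traceless and primary $T^{ab}$ satisfying \eqref{ward};
\item[(d)] $\cL$ has a Weyl coupling, that is, a covariantization whose Hilbert tensor is traceless off shell on every background.
\end{itemize}}

The criterion of \cite{CCJ,Pons} is the equivalence of (a) and (b) at first order, and \cite{IOSW} adds (d) at that order. What is new is that (b) implies (c) and (d) with higher derivatives and arbitrary interactions.

Smoothness down to $\phi=0$ was used in \eqref{nat}. It excludes Wess--Zumino terms for a dilaton, which need not have a Weyl coupling \cite{KM}. We make no claim that additional gauge symmetries of $\cL$ survive in \eqref{action}.

\subsection{Examples}

\subsubsection{Fields of positive dimension}

If all the fields have $\Delta>0$, then $[\cL]_A$ is a smooth homogeneous function of variables of positive weight. It is therefore a polynomial. Its weight is less than $d$, so it contains no derivative of order $d$ or higher. Proposition 2 thus applies to all such theories in every dimension $d>2$. This is a classical counterpart of the conclusion of \cite{FLP}, with no upper bound on $d$ and no assumption of unitarity.

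\subsubsection{The rule at second order}

At $z$, in Riemann normal coordinates, the relevant Christoffel symbols of \eqref{amb} are $\Gamma^t_{ab}=-P_{ab}$, $\Gamma^\rho_{ab}=-\eta_{ab}$, $\Gamma^a_{tb}=\delta^a_b$ and $\Gamma^a_{\rho b}=P^a{}_b$. The geodesic equation gives
\[
\tau=1+\tfrac12P_{bc}y^by^c+O(|y|^3),\qquad
X^a=y^a-\tfrac13P_{bc}y^by^cy^a+\tfrac16y^2P^a{}_by^b+O(|y|^4).
\]
Hence $D_a\phi=\nabla_a\phi$ and
\[
D_{ab}\phi=\nabla_{(a}\nabla_{b)}\phi-\Delta P_{ab}\phi-P_{c(a}S^c{}_{b)}\phi .
\]
For a scalar with $\Delta=\frac{d-2}2$ the trace of this expression is $\nabla^2\phi-\frac{d-2}{4(d-1)}R\phi$, so the usual improvement term is reproduced.

\section{The obstruction in even dimensions}

In this section $d=2n\ge4$, and all fields and representations are complexified. ``Covariant'' refers to the action of $\fg$ in flat spacetime.

\subsection{The long operators}

Every finite-dimensional irreducible representation $E$ of $\fg$ is realized as a space of polynomial configurations, including the constant ones, of an irreducible primary field $\phi$. If $E$ has highest weight $(k,\ell_1,\dots,\ell_n)$, the field has dimension $-k$ and Lorentz weight $\ell$. Examples are the constant scalars ($k=0$, $E$ trivial), the twistor spinors ($k=\frac12$) and the conformal Killing vectors ($k=1$, $E=\fg$). Primes will now indicate the corresponding objects for the dual representation $E^*$, which has the same $k$.

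We construct the long operator of $E$ by the translation principle \cite{ER}. The splitting operators involved are standard \cite{CSS,CD}. We derive the properties we need from the Casimir operator, as in \cite{CS}.

Let $\mathcal F$ be the space of scalar fields of dimension $0$. Multiplication, $\Pi(f\otimes p)=fp$, maps $\mathcal F\otimes E$ covariantly onto the fields $\phi$. Filter the elements $s\in\mathcal F\otimes E$ by the order $j$ to which the polynomial $s(x)$ vanishes at $x$, for all $x$. The successive quotients are spaces of primary fields, and the one with $j=0$ is given by $\Pi$.

On an irreducible primary field of dimension $\Delta$ and Lorentz weight $\ell$, the quadratic Casimir $C$ takes the value $|\nu+\varrho|^2-|\varrho|^2$, where $\nu=(-\Delta,\ell)$ and $\varrho=(n,n-1,\dots,0)$. In our quotients $\nu$ is always a weight of $E$, and it is the highest weight only for $j=0$. By \cite[Lemma 13.4C]{Hu}, all the eigenvalues for $j>0$ are smaller than the eigenvalue $c$ for $j=0$. The latter is also the Casimir of $E$ and of $E^*$.

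Choose a polynomial $q$ with $q(c)=1$ which vanishes to sufficiently high order at the other eigenvalues, for both $E$ and $E^*$. Then $q(C)$ annihilates the kernel of $\Pi$, and
\[
q(C)=\sA\,\Pi,\qquad \Pi\,\sA=1,
\]
for a covariant differential operator $\sA$. In particular $q(C)$ is a projector.

Let $\epsilon_I$ be a basis of $\fg$, and let $B_{IJ}$ be the invariant form defining $C$. The Casimir of $\mathcal F$ is zero, so
\[
(C-c)(f\otimes p)=2B^{IJ}(\epsilon_I\cdot\partial f)\otimes\delta_{\epsilon_J}p .
\]
This depends on $f$ only through $\rd f$. Since $C-c$ divides $1-q(C)$, there is a covariant differential operator $R$ on $E$-valued one-forms such that
\begin{equation}\label{homot}
1-\sA\,\Pi=R\,\rd .
\end{equation}
It follows that $\sA p=1\otimes p$ for $p\in E$.

The operator $\Box^n$ maps $\mathcal F$ covariantly to scalars of dimension $d$. We therefore have invariant pairings
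\begin{equation}\label{b}
\beta(s',s)=\int\langle s',\Box^ns\rangle,\qquad
b_E(\phi',\phi)=\beta(\sA'\phi',\sA\phi)=\int\phi'\cdot L_E\phi ,
\end{equation}
defined whenever one argument has compact support. Invariance makes $C$, and hence $q(C)$, symmetric with respect to $\beta$. With \eqref{homot} this gives
\begin{equation}\label{bb}
b_E(\Pi's',\Pi s)=\beta(q(C)s',s)=\beta(s',s)-\beta(R'\rd s',s).
\end{equation}

The pairing $b_E$ is not zero. Otherwise $\beta(s',\sA\phi)=b_E(\Pi's',\phi)$ would vanish for all $s'$, so that $\Box^n\sA\phi=0$. For compactly supported $\phi$ the Fourier transform would then give $\sA\phi=0$, contradicting $\Pi\sA=1$.

The operator $L_E$ has order $d+2k$ and joins the two ends of the Bernstein--Gelfand--Gelfand sequence of $E$. It is the \emph{long operator} of $E$, which is unique up to a factor \cite{ES}. For trivial $E$ it is $\Box^n$.

\subsection{Two facts about vector fields}

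\subsubsection{An operator that must vanish}\label{vanish}

Let $N$ be a covariant linear differential operator from vector fields to symmetric traceless two-index tensors of dimension $d$. We claim that $N=0$.

By translation and scale covariance, $N$ has constant coefficients and is homogeneous of order $d+1$. Its kernel is $\fg$-invariant and contains all polynomial vector fields of degree $d$. Let $l$ be a constant null vector, put $w=l\cdot x$, and take $\epsilon=2wx-x^2l\in\fg$. From $\epsilon\cdot\partial\,x^2=2wx^2$, $\epsilon\cdot\partial\,w=2w^2$ and $l\cdot\partial\,\epsilon=0$ we get
\begin{align*}
[\epsilon,(x^2)^n\,l]&=d\,(x^2)^nw\,l,\\
[\epsilon,(x^2)^{n-1}w\,x]&=(d-2)\,(x^2)^{n-1}w^2x+(x^2)^nw\,l .
\end{align*}
As $d>2$, the operator $N$ annihilates both $(x^2)^nw\,l$ and $(x^2)^{n-1}w^2x$.

Among the homogeneous vector fields of degree $d+1$, the spin two representation occurs exactly twice, coming from the harmonic polynomials of degrees $1$ and $3$. As $l$ varies, the two families above span both copies. Lorentz covariance then makes $N$ vanish on all vector fields of degree $d+1$, so $N=0$.

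\subsubsection{The splitting of a vector field}

For $E=\fg$ write $\sA\xi=f^I(\xi)\otimes\epsilon_I$, so that $\xi=f^I\epsilon_I$. We need a standard identity \cite{CSS,CD},
\begin{equation}\label{A1}
\rd\,\sA\xi=\sA_1(K\xi),
\end{equation}
where $\sA_1$ is a covariant differential operator defined on \emph{all} symmetric traceless $h_{ab}$ of dimension $0$.

Here is a direct check. By scale covariance, the component of $\rd\sA\xi(0)$ along conformal Killing vectors of degree $j=0,1,2$ contains $j+1$ derivatives of $\xi$. It vanishes for $\xi\in\fg$, so it depends only on the $j$-th derivatives of $K\xi$. Extend this dependence to all $h$ in a Lorentz covariant way, and define $\sA_1$ at other points by translation. The failure of special conformal covariance at the origin involves only $h(0)$ and $\partial h(0)$, and it vanishes for $h=K\xi$. Any values of $h(0)$ and $\partial h(0)$ are attained by some $K\xi$, so $\sA_1$ is covariant.

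The component $j=0$ of \eqref{A1} shows that
\[
\partial_a\xi_b-f^I\partial_a\epsilon_{Ib}=(\partial_af^I)\,\epsilon_{Ib}
\]
is a multiple of $(K\xi)_{ab}$. But $\delta_\xi$ involves only the value, the divergence and the curl of $\xi$. Hence, on any field,
\begin{equation}\label{osc}
\delta_\xi=f^I(\xi)\,\delta_{\epsilon_I}.
\end{equation}

\subsection{Absence of a primary energy-momentum tensor}

Suppose that $L_E$ has a curved analogue. Pairing it with $\phi'$ gives a Weyl coupling of $\phi'\cdot L_E\phi$. By section 2.3 there is then a bilinear traceless primary $T^{ab}(\phi',\phi)$ such that, for every compactly supported vector field $\zeta$,
\begin{equation}\label{ward2}
\int T^{ab}(\phi',\phi)\,(K\zeta)_{ab}=b_E(\delta_\zeta\phi',\phi)+b_E(\phi',\delta_\zeta\phi).
\end{equation}

Let $p_i$ and $p'^{\,i}$ be dual bases of $E$ and $E^*$, and sum over repeated $i$. By \eqref{osc} and the invariance of $p'^{\,i}\otimes p_i$, the operator
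\[
\xi\mapsto T^{ab}(p'^{\,i},\delta_\xi p_i)
\]
is covariant. By section \ref{vanish} it vanishes. Now put $\phi'=p'^{\,i}$ and $\phi=\delta_\xi p_i$ in \eqref{ward2}. The last term drops out because $\sA'p'^{\,i}$ is constant. We are left with
\begin{equation}\label{zero}
b_E(\delta_\zeta p'^{\,i},\delta_\xi p_i)=0\qquad\text{for all }\zeta,\xi .
\end{equation}

The left side can also be computed directly. By \eqref{osc}, $\delta_\xi p_i=\Pi s_i$ and $\delta_\zeta p'^{\,i}=\Pi's'^{\,i}$, where
\[
s_i=f^J(\xi)\otimes\delta_{\epsilon_J}p_i,\qquad s'^{\,i}=f^I(\zeta)\otimes\delta_{\epsilon_I}p'^{\,i}.
\]
Insert these in \eqref{bb}. By \eqref{A1}, the term containing $R'$ is the value at $h=K\zeta$ of
\[
\beta\Big(R'\big((\sA_1h)^I\otimes\delta_{\epsilon_I}p'^{\,i}\big),\,s_i\Big).
\]
This is an invariant local pairing of $h$ and $\xi$. After integration by parts it equals $\int h^{ab}(N\xi)_{ab}$ with $N$ covariant, so it too vanishes by section \ref{vanish}. In the remaining term of \eqref{bb} we use
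\[
\langle\delta_{\epsilon_I}p'^{\,i},\delta_{\epsilon_J}p_i\rangle=-\mathrm{tr}_E(\delta_{\epsilon_I}\delta_{\epsilon_J})=-\kappa_E\,B_{IJ},
\]
where $\kappa_E$ is proportional to the Dynkin index of $E$. Identifying $\fg^*$ with $\fg$ through $B$, we arrive at
\begin{equation}\label{index}
\boxed{\ b_E(\delta_\zeta p'^{\,i},\delta_\xi p_i)=-\kappa_E\,B_{IJ}\!\int f^I(\zeta)\,\Box^nf^J(\xi)=-\kappa_E\,b_{\fg}(\zeta,\xi).\ }
\end{equation}
We have seen that $b_\fg\neq0$. Since $\fg$ is simple, $\kappa_E\ne0$ unless $E$ is trivial. For nontrivial $E$, equations \eqref{zero} and \eqref{index} are therefore contradictory.

This decides the case of quadratic conformal Lagrangians. Their field equations form a matrix of covariant operators between irreducible fields. Linearizing the field equations of a Weyl coupling at $\phi=0$ gives a curved analogue of every entry. Conversely, curved analogues of the entries give a Weyl coupling when inserted in $\cL^\natural=\frac12\phi^A[\cL]_A$, taking the real part if necessary. Every covariant operator that is not long has a curved analogue \cite{ES}, and so does $\Box^n$ \cite{GJMS}. Altogether we obtain

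\medskip\noindent\underline{\bf Proposition 3}.\quad{\it Let $d\ge4$ be even, and let $E$ be a nontrivial finite-dimensional irreducible representation of $\fg$. Then $\phi'\cdot L_E\phi$ has no bilinear traceless primary tensor satisfying \eqref{ward}, and $L_E$ has no curved analogue. A quadratic conformal Lagrangian has a Weyl coupling if and only if no entry of its field equations is a nonzero multiple of such an $L_E$.}

\medskip
For scalar fields the nonexistence of a curved analogue is the theorem of \cite{GH}, proved there by a curvature computation for a special class of metrics. Proposition 3 covers all tensors and spinors. It also explains why $\Box^{d/2}$ is the only survivor: the obstruction \eqref{index} is proportional to the index of $E$.

\subsection{Examples}

\subsubsection{The scalar operator $\Box^{n+1}$}

Here the contradiction can be seen without the splitting operators. The field has dimension $-1$, the space $E$ is spanned by $1$, $x^a$ and $x^2$, and $p'^{\,i}(x')\,p_i(x)$ is proportional to $(x-x')^2$. For divergence-free $\zeta$ and $\xi$ only the term $-2x\cdot x'$ contributes to \eqref{zero}. That equation would require $\int\zeta_a\Box^{n+1}\xi^a=0$ for all such $\zeta$ and $\xi$, which is false. For $d=4$ this is Graham's theorem on $\Box^3$ \cite{Gr}.

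\subsubsection{Powers of the Dirac operator}

Take $E$ with highest weight $(k,\frac12,\dots,\pm\frac12)$, where $k=\frac12,\frac32,\dots$ The field is a chiral spinor, and Lorentz covariance forces $L_E$ to be proportional to $(\gamma^a\partial_a)^{d+2k}$. The known constructions of conformal powers of the Dirac operator stop when the order exceeds the even dimension \cite{HS,FKS}. Proposition 3 shows that no higher odd power has a curved analogue. In particular
\[
\cL=\bar\psi\,\gamma^a\partial_a\,\Box^{d/2}\psi
\]
is conformally invariant, has field equations of order $d+1$, and has no Weyl coupling.

\section{Conclusions}

We have studied when conformal invariance in flat spacetime extends to Weyl invariance, for smooth Lagrangians of any spin and derivative order. The results are these.
\begin{itemize}
\item In odd dimensions there is no obstruction. The rule \eqref{D} covariantizes every composite primary, and \eqref{action} is a Weyl coupling of every conformal Lagrangian.
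\item In even dimensions the same is true up to order $d-1$. This includes all Lagrangians whose fields have positive dimension.
\item For quadratic Lagrangians in even dimensions, the obstructions are exactly the long operators other than $\Box^{d/2}$. The lowest has order $d+1$.
\end{itemize}
The bound $d-1$ in Proposition 2 can thus be raised by at most one. We have not decided whether order exactly $d$ is always allowed for interacting theories. Nor have we classified the interacting theories of higher order in even dimensions.

\section*{Appendix. Dependence on the ambient metric}

Let $\tilde g$ have the form \eqref{amb}, and let $\tilde g_1=\tilde g+\rho^m\omega$ with $\omega$ a smooth symmetric tensor. Let $\gamma$ and $\gamma_1$ be their geodesics from $z$ with initial velocity $v(y)-Z$, for $0\le s\le1$. We show that the resulting fields $\hat\phi$ differ by $O(|y|^{2m})$, where $|y|$ is any positive norm.

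Both velocities are $O(|y|)$. Along $\gamma$, equation \eqref{norm} reads $2\rho t^2=(s^2-s)\,y^2$. So both $\rho$ and $\dot\rho$ are $O(|y|^2)$. The difference of the two connections along $\gamma$ is
\[
(\Gamma_1-\Gamma)(\dot\gamma,\dot\gamma)
=m\rho^{m-1}\Big(\dot\rho\;\omega(\dot\gamma,\cdot)^\sharp-\tfrac12\,\omega(\dot\gamma,\dot\gamma)\,(\rd\rho)^\sharp\Big)+O(|\rho|^m|\dot\gamma|^2),
\]
where $\sharp$ raises an index with $\tilde g$. The three terms are $O(|y|^{2m+1})$, $O(|y|^{2m})$ and $O(|y|^{2m+2})$ respectively. By the block form of \eqref{amb}, $(\rd\rho)^\sharp$ has no component along $M$. The whole expression is therefore $O(|y|^{2m})$, and its components along $M$ are $O(|y|^{2m+1})$.

In coordinates put $\chi=\gamma_1-\gamma$, so that $\chi(0)=\dot\chi(0)=0$. Subtracting the geodesic equations gives
\[
\ddot\chi=-(\Gamma_1-\Gamma)(\dot\gamma,\dot\gamma)+O\big(|y|\,(|\chi|+|\dot\chi|)\big).
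\]
Gronwall's inequality yields $\chi,\dot\chi=O(|y|^{2m})$. Inserting this back in the equation, the components of $\ddot\chi$ along $M$, and hence those of $\chi$, are $O(|y|^{2m+1})$.

At $s=1$ we conclude that $\tau$ changes by $O(|y|^{2m})$ and $X$ by $O(|y|^{2m+1})$. These are smooth functions of $y$, so $\partial_aX$ changes by $O(|y|^{2m})$. The same then holds for $\theta$, $\Lambda$ and $\hat\phi$, as claimed.

\begin{thebibliography}{99}
\bibitem{Pons} J.~M.~Pons, \emph{Noether symmetries, energy-momentum tensors and conformal invariance in classical field theory}, arXiv:0902.4871.
\bibitem{CCJ} C.~G.~Callan, S.~Coleman and R.~Jackiw, Annals Phys. 59 (1970) 42.
\bibitem{Pol} J.~Polchinski, Nucl. Phys. B 303 (1988) 226.
\bibitem{IOSW} A.~Iorio, L.~O'Raifeartaigh, I.~Sachs and C.~Wiesendanger, \emph{Weyl-gauging and conformal invariance}, hep-th/9607110.
\bibitem{KM} G.~K.~Karananas and A.~Monin, \emph{Weyl vs.\ conformal}, arXiv:1510.08042.
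\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling, J. London Math. Soc. 46 (1992) 557.
\bibitem{Gr} C.~R.~Graham, J. London Math. Soc. 46 (1992) 566.
\bibitem{GH} A.~R.~Gover and K.~Hirachi, J. Amer. Math. Soc. 17 (2004) 389, math/0304082.
\bibitem{SVZ} A.~Stergiou, G.~P.~Vacca and O.~Zanusso, \emph{Weyl covariance and the energy momentum tensors of higher-derivative free conformal field theories}, arXiv:2202.04701.
\bibitem{FT} K.~Fraser-Taliente and L.~Fraser-Taliente, \emph{The $T^{\mu\nu}$ of the conformal scalars}, arXiv:2601.05311.
\bibitem{ES} M.~Eastwood and J.~Slov\'ak, \emph{Semiholonomic Verma modules}, J. Algebra 197 (1997) 424.
\bibitem{ER} M.~G.~Eastwood and J.~W.~Rice, Commun. Math. Phys. 109 (1987) 207.
\bibitem{BEG} T.~N.~Bailey, M.~G.~Eastwood and C.~R.~Graham, Ann. Math. 139 (1994) 491.
\bibitem{Al} S.~Alexakis, \emph{On conformally invariant differential operators}, math/0608771.
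\bibitem{Kr} J.~Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, arXiv:0904.3311.
\bibitem{CLY} J.~S.~Case, Y.-J.~Lin and W.~Yuan, \emph{Curved versions of the Ovsienko--Redou operators}, arXiv:2206.02476.
\bibitem{FLP} K.~Farnsworth, M.~A.~Luty and V.~Prilepina, \emph{Weyl versus conformal invariance in quantum field theory}, arXiv:1702.07079.
\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric}, Ann. Math. Studies 178, Princeton (2012), arXiv:0710.0919.
\bibitem{PSW} E.~Parisini, K.~Skenderis and B.~Withers, \emph{The ambient space formalism}, arXiv:2312.03820.
\bibitem{DKU} A.~Das, A.~Konechny and N.~B.~Umasankar, \emph{OPE and correlation functions in a generally covariant form}, arXiv:2608.28743.
\bibitem{Ol} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer (1993), section 5.4.
\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, Commun. Math. Phys. 144 (1992) 581.
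\bibitem{CSS} A.~\v Cap, J.~Slov\'ak and V.~Sou\v cek, Ann. Math. 154 (2001) 97.
\bibitem{CD} D.~M.~J.~Calderbank and T.~Diemer, J. reine angew. Math. 537 (2001) 67.
\bibitem{CS} A.~\v Cap and V.~Sou\v cek, \emph{Curved Casimir operators and the BGG machinery}, SIGMA 3 (2007) 111.
\bibitem{Hu} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer (1972).
\bibitem{HS} J.~Holland and G.~Sparling, \emph{Conformally invariant powers of the ambient Dirac operator}, math/0112033.
\bibitem{FKS} M.~Fischmann, C.~Krattenthaler and P.~Somberg, \emph{On conformal powers of the Dirac operator on Einstein manifolds}, arXiv:1405.7304.
\end{thebibliography}

\end{document}
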